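\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title[Forms with the same primes in a progression]{Quadratic forms that represent the same primes in an arithmetic progression}
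\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky showed that $x^2+32y^2$ and $x^2+64y^2$ represent the same primes $p\equiv1\pmod{16}$. Brink found five more such pairs of principal forms and conjectured that there are no further theorems of this kind. We determine all pairs of positive definite binary quadratic forms that represent the same primes in some arithmetic progression. For principal forms, every theorem of Kaplansky's type is a special case of one of the six known ones. For arbitrary forms, exactly three more pairs of quadratic fields occur. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

No congruence condition on a prime $p$ decides whether $p=x^2+32y^2$, and the same is true of $p=x^2+64y^2$. Nevertheless, Kaplansky \cite{Kaplansky} observed that a prime $p\equiv1\pmod{16}$ is represented by both of these forms or by neither, while a prime $p\equiv9\pmod{16}$ is represented by exactly one. How many theorems of this sort are there? Brink \cite{Brink} proved five more, for the pairs
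\begin{gather*}
x^2+20y^2,\ x^2+100y^2;\qquad x^2+14y^2,\ x^2+448y^2;\\
x^2+xy+10y^2,\ x^2+xy+127y^2;\qquad x^2+xy+14y^2,\ x^2+xy+69y^2;\\
x^2+150y^2,\ x^2+960y^2.
\end{gather*}
He argued heuristically that there are no others, using a conjectural list of the discriminants whose class group has exponent $4$. Mortenson \cite{Mortenson} later found the pairs $x^2+64y^2,\ x^2+288y^2$ and $x^2+56y^2,\ x^2+448y^2$, which are missing from Brink's list. Related criteria for individual discriminants are due to Muskat \cite{Muskat} and to Muskat, Spearman and Williams \cite{MSW}.

In this article we find all such pairs, without restricting to principal forms. A \emph{form} is a primitive positive definite integral binary quadratic form, taken up to $GL_2(\Z)$-equivalence. We write $\qf{r,s,t}$ for $rx^2+sxy+ty^2$, and we write its discriminant as $D=df^2$ with $d$ fundamental. A \emph{progression} is a residue class $b \bmod m$ with $\gcd(b,m)=1$. Two forms $Q_1,Q_2$ are \emph{linked} if there is a progression in which each represents infinitely many primes and, with finitely many exceptions, they represent the same primes.

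If a form is alone in its genus, then the primes it represents are given by congruences, so a link between two such forms is a matter of genus theory. We call $Q_1,Q_2$ a \emph{Kaplansky pair} if they are linked, $d_1\ne d_2$, and they are not both alone in their genus. Pairs are unordered. Voight \cite{Voight} classified the forms that are linked by the trivial progression ($m=1$). When $d_1\neq d_2$ these are always alone in their genus, so his list contains no Kaplansky pair.

One pair may be a consequence of another. We say that a form $Q$ of discriminant $df^2$ \emph{lies over} a form $Q'$ of discriminant $df'^2$ if $f'\mid f$ and the natural map of class groups sends $Q$ to $Q'$. A Kaplansky pair is \emph{minimal} if it lies over no other Kaplansky pair. Our main result is as follows (Theorem \ref{main}).

\begin{thm*}
There are only finitely many Kaplansky pairs, and their discriminants satisfy $|D_i|\le 62400$. Each lies over a unique minimal pair. There are exactly $48$ minimal pairs, and they have one of the following nine values of $(|D_1|,|D_2|)$:
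\begin{gather*}
(256,128),\ (1792,56),\ (400,80),\ (275,55),\ (600,3840),\ (507,39),\\
(475,95),\ (6400,640),\ (1156,68).
\end{gather*}
\end{thm*}

Table 1 gives the possible discriminants, and Table 2 the minimal pairs. Every Kaplansky pair satisfies a theorem of Kaplansky's type, with the two cases separated by a quartic Dirichlet character (Proposition \ref{law}). This theorem is the one for the underlying minimal pair, restricted to smaller progressions. Mortenson's pairs are not minimal, and for minimal pairs Brink's conjecture is true (Corollary \ref{brink}).

\begin{cor*}
Exactly $28$ Kaplansky pairs consist of principal forms. Each lies over the pair of Kaplansky or one of the five pairs of Brink.
\end{cor*}

The last three pairs of discriminants in the theorem require nonprincipal forms. For instance, a prime $p\equiv53,77\pmod{80}$ is represented by both or neither of
\[ 5x^2+32y^2\quad\text{and}\quad 13x^2+10xy+125y^2, \]
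and a prime $p\equiv13,37\pmod{80}$ by exactly one (Example \ref{new}).

Forms belonging to the same field can also be linked. Let $\rho(Q)$ be the relative density of the primes represented by $Q$ among the primes represented by its genus. The following result (Theorem \ref{samefield}) completes the classification.

\begin{thm*}
Let $Q_1,Q_2$ have discriminants $df_1^2,df_2^2$, and let $f=\gcd(f_1,f_2)$. Then $Q_1,Q_2$ are linked if and only if they lie over a common form $Q$ of discriminant $df^2$ with $\rho(Q_1)=\rho(Q)=\rho(Q_2)$.
\end{thm*}

The proof runs as follows. As in \cite[\S\S3--4]{Voight}, we encode the primes represented by a form as an open and closed subset of $\Gal(\Qbar/\Q)$, and we study the subgroups under which such a set is invariant. Two forms are linked when their sets agree on a coset of $\Gal(\Qbar/\Q^{\mathrm{ab}})$, so we must compare ring class fields over $\Q^{\mathrm{ab}}$ (\S3). Their intersections over $\Q$ are studied in \cite{Cohn,Kuhne}. Over $\Q^{\mathrm{ab}}$, two ring class fields with $d_1\ne d_2$ share at most a quadratic extension. We identify it by its commutator pairing, a standard device in the theory of central extensions (compare \cite{Anderson}). It follows that both discriminants of a Kaplansky pair have at most four classes per genus (\S4).

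We do not need a list of all such discriminants. The common quadratic extension forces the primes ramified in $\Q(\sqrt{d_1d_2})$ to divide $f_1f_2$, and this leaves only nine pairs of fields (\S5). We list the forms in \S6 and treat the case $d_1=d_2$ in \S7. No lower bound for $L(1,\chi)$ is used, and every computation can be checked by hand.

\section{Class fields and genera}

We begin with the facts we need about forms; see \cite[\S\S3, 7, 9]{Cox} and \cite[\S2]{Voight}. Let $G=\Gal(\Qbar/\Q)$, and let $G_F=\Gal(\Qbar/F)$ for a number field $F$. For $t\in\Q^\times$, let $\chi_t:G\to\{\pm1\}$ be the character with kernel $G_{\Q(\sqrt t)}$. We identify characters of $G$ with Dirichlet characters.

Let $D=df^2<0$ and $K=\Q(\sqrt d)$. Let $\Cl(D)$ be the class group and $R$ the ring class field of discriminant $D$. The Artin map identifies $\Cl(D)$ with $\Gal(R/K)$, and
\[ \Gal(R/\Q)=\Cl(D)\rtimes\langle\kappa\rangle, \]
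where complex conjugation $\kappa$ acts by inversion. A form $Q$ of discriminant $D$ corresponds to a subset $\{\sigma,\sigma^{-1}\}$ of $\Cl(D)$. It represents a prime $p\nmid D$ if and only if this subset is the Frobenius class of $p$. The form is \emph{ambiguous} if $\sigma^2=1$.

For fixed $d$, the ring class fields of conductors $f_1$ and $f_2$ intersect in the one of conductor $\gcd(f_1,f_2)$. The natural maps between class groups are given by restriction.

The \emph{genus field} $P$ is the largest subfield of $R$ that is abelian over $\Q$, and $\Gal(R/P)=\Cl(D)^2$. Put $\ell^*=(-1)^{(\ell-1)/2}\ell$ for an odd prime $\ell$. Then $P$ is generated over $K$ by
\begin{equation}\label{genus}
\sqrt{\ell^*}\ \text{ for the odd primes }\ell\mid D,\qquad \sqrt{-1}\ \text{ if }16\mid D,\qquad \sqrt2\ \text{ if }32\mid D.
\end{equation}
If $\sqrt t\in P$, with $t$ squarefree, then $\chi_t(\sigma)$ is the Jacobi symbol $(t/n)$ for any $n$ prime to $2D$ that is represented by $Q$. A prime $p$ \emph{belongs to the genus of $Q$} if $p\nmid D$ and its Frobenius on $P$ is $\sigma|_P$.

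Let $c(D)=\#\Cl(D)^2$ be the number of classes per genus. By the Chebotarev density theorem,
\[ \rho(Q)=\frac{\#\{\sigma,\sigma^{-1}\}}{c(D)}, \]
and $Q$ is alone in its genus if and only if $\rho(Q)=1$. When there are two forms $Q_1,Q_2$, we attach subscripts to all of this notation.

\begin{lem}\label{cformula}
Let $f>1$. Put $u=3$ if $d=-3$, $u=2$ if $d=-4$, and $u=1$ otherwise. Then
\[ c(df^2)=\frac{c(d)}{u}\prod_{\ell^k\parallel f}e(\ell^k), \]
where
\[ e(\ell^k)=\begin{cases}
\ell^{k-1}(\ell-\chi_d(\ell))/2,&\text{if $\ell$ is odd and $\ell\nmid d$};\\
\ell^k,&\text{if $\ell$ is odd and $\ell\mid d$};\\
(2-\chi_d(2))\,2^{\max(k-3,0)},&\text{if $\ell=2$ and $d$ is odd};\\
2^{\max(k-1,1)},&\text{if $\ell=2$ and $d\equiv4\pmod 8$};\\
2^{k-1},&\text{if $\ell=2$ and $8\mid d$}.
\end{cases} \]
\end{lem}

\begin{proof}
By \cite[Theorem 7.24]{Cox},
\[ \#\Cl(df^2)=\frac{\#\Cl(d)}{u}\prod_{\ell^k\parallel f}\ell^{k-1}(\ell-\chi_d(\ell)), \]
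and we must divide this by $[P:K]$. We compare $[P:K]$ with its value for $f=1$ using \eqref{genus}. Each odd prime that divides $f$ but not $d$ doubles it. If $2^k\parallel f$ with $k\geq1$, it is further multiplied by $2^{\min(k-1,2)}$, $2^{\min(k-1,1)}$ or $2$, according as $d$ is odd, $d\equiv4\pmod8$ or $8\mid d$.
\end{proof}

Let $X(D)$ be the character group of $\Cl(D)$, viewed as a group of characters of $G_K$.

\begin{defn}
Let $A(D)$ be the set of squarefree integers $a>1$ such that $\chi_a|_{G_K}=\psi^2$ for some $\psi\in X(D)$.
\end{defn}

Such a $\psi$ has order $4$. Conversely, if $\psi\in X(D)$ has order $4$, then $\psi^2$ cuts out a field $K(\sqrt a)\subset P$. Multiplying $a$ by $d$ if necessary, we may take $a>1$ squarefree, and then $a\in A(D)$.

\begin{lem}\label{local}
A squarefree integer $a>1$ lies in $A(D)$ if and only if $\sqrt a\in P$ and $\chi_a$ is trivial on every ambiguous class. If $a\in A(D)$, then:
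\begin{enumerate}
\item every prime factor of $a$ divides $D$;
\item if $a$ is even and $8\nmid d$, then $256\mid D$;
\item $ad$ is a norm from $\Q(\sqrt a)$.
\end{enumerate}
\end{lem}

\begin{proof}
A character of a finite abelian group is a square if and only if it is trivial on the $2$-torsion. This gives the first statement, and (i) follows from \eqref{genus}.

In (ii), the exponent of $2$ in $D$ is even, and \eqref{genus} gives $32\mid D$. So we need only exclude $64\parallel D$. In that case $n=1-D/16$ is congruent to $5$ modulo $8$, and to $1$ modulo each odd prime factor of $a$. Hence $(a/n)=-1$. But $n$ is represented by the ambiguous form $\qf{4,4,n}$ of discriminant $D$, a contradiction.

Statement (iii) is the classical condition for the existence of a dihedral field of degree $8$. Let $M/K$ be the cyclic quartic extension cut out by $\psi$, and let $\tau$ generate its Galois group. The subfield of $M$ fixed by $\kappa$ is $\Q(\sqrt a,\sqrt\beta)$ for some $\beta\in\Q(\sqrt a)$. We have $\tau\sqrt a=-\sqrt a$ and $\tau^2\sqrt\beta=-\sqrt\beta$. Put $\delta=\sqrt\beta\cdot\tau\sqrt\beta$, so that $\delta^2$ is the norm of $\beta$. Since $\kappa\tau=\tau^{-1}\kappa$, both $\tau$ and $\kappa$ change the sign of $\delta$. They also change the sign of $\sqrt{ad}$. Thus $\delta/\sqrt{ad}\in\Q^\times$.
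\end{proof}

\section{Progressions and commutators}

Let $\Gamma=\Gal(\Qbar/\Q^{\mathrm{ab}})$, the closure of the commutator subgroup of $G$. Since $R\cap\Q^{\mathrm{ab}}=P$, restriction maps $\Gamma$ onto $\Cl(D)^2$. We denote the kernel by $N(D)$.

For a form $Q$, let
\[ S(Q)=\{g\in G: g|_R\in\{\sigma,\sigma^{-1}\}\}, \]
and for $\gamma\in S(Q)$ let
\begin{equation}\label{Tdef}
T(Q,\gamma)=\{h\in\Gamma:\gamma h\in S(Q)\}=\{h\in\Gamma:h|_R\in\{1,\gamma^{-2}|_R\}\}.
\end{equation}
The set $T(Q,\gamma)$ contains $1$, is a union of cosets of $N(D)$, and has measure $\rho(Q)$ for the Haar probability measure on $\Gamma$. If $Q$ lies over a form $Q'$ of discriminant $D'$, then $S(Q)\subset S(Q')$ and
\begin{equation}\label{Tover}
T(Q',\gamma)=T(Q,\gamma)N(D').
\end{equation}

\begin{lem}\label{link}
The forms $Q_1,Q_2$ are linked if and only if $T(Q_1,\gamma)=T(Q_2,\gamma)$ for some $\gamma\in S(Q_1)\cap S(Q_2)$. In that case $\rho(Q_1)=\rho(Q_2)$, and the common set is a union of cosets of $N(D_1)N(D_2)$.
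\end{lem}

\begin{proof}
To the progression $b\bmod m$ attach the set $U=\{g\in G:g(\zeta_m)=\zeta_m^b\}$. The sets $U$ and $S(Q_i)$ are open, closed and stable under conjugation. By the Chebotarev density theorem, this progression links the two forms if and only if
\[ S(Q_1)\cap U=S(Q_2)\cap U\ne\emptyset. \]
If this holds, then any $\gamma$ in the common set will do, because $\gamma\Gamma\subset U$.

Conversely, suppose $T(Q_1,\gamma)=T(Q_2,\gamma)$. The symmetric difference of $S(Q_1)$ and $S(Q_2)$ is compact and does not meet $\gamma\Gamma$. By the Kronecker--Weber theorem, $\gamma\Gamma$ is the intersection of the sets $U$ containing $\gamma$, and these form a directed family. So the symmetric difference does not meet one of them.

The last assertion follows from the properties of $T(Q,\gamma)$ noted above.
\end{proof}

We must therefore compute $N(D_1)N(D_2)$.

\begin{lem}\label{comm}
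Let $a\in A(D)$, and let $\psi\in X(D)$ satisfy $\psi^2=\chi_a|_{G_K}$. Then $\psi|_\Gamma$ has order $2$. It depends only on the field $\Q(\sqrt d,\sqrt a)$, and it determines this field.
\end{lem}

\begin{proof}
As $\psi$ has order $4$, its restriction to $\Cl(D)^2$ has order $2$. Write $\chi_t=(-1)^{v_t}$ with $v_t:G\to\Z/2\Z$. Let $g,h\in G$, and write $g|_R=x\kappa^i$ and $h|_R=y\kappa^j$ with $x,y\in\Cl(D)$ and $i,j\in\{0,1\}$. Then $i=v_d(g)$ and $j=v_d(h)$. Since $a>0$, we have $\chi_a(g)=\psi(x)^2$ and $\chi_a(h)=\psi(y)^2$. The commutator $ghg^{-1}h^{-1}$ restricts to $x^{2j}y^{-2i}$ on $R$, so
\[ \psi(ghg^{-1}h^{-1})=(-1)^{v_a(g)v_d(h)+v_d(g)v_a(h)}. \]
The right side is the unique nontrivial alternating pairing on $\Gal(\Q(\sqrt d,\sqrt a)/\Q)$, and its radical in $G$ is $G_{\Q(\sqrt d,\sqrt a)}$. Commutators generate a dense subgroup of $\Gamma$, and the lemma follows.
\end{proof}

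\begin{prop}\label{twofields}
Suppose $d_1\ne d_2$, and let $a$ be the squarefree part of $d_1d_2$.
\begin{enumerate}
\item We have $R_1\cap R_2=P_1\cap P_2$.
\item If $a\notin A(D_1)\cap A(D_2)$, then $N(D_1)N(D_2)=\Gamma$.
\item If $\psi_i\in X(D_i)$ satisfy $\psi_i^2=\chi_a|_{G_{K_i}}$ for $i=1,2$, then $\psi_1|_\Gamma=\psi_2|_\Gamma$. The kernel of this character is $N(D_1)N(D_2)$, which thus has index $2$ in $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $g_0\in G_{K_1}\setminus G_{K_2}$. It acts by conjugation trivially on $\Cl(D_1)$ and by inversion on $\Cl(D_2)$.

Part (i) is well known (see \cite[\S4]{Voight}), and we recall the argument. An element of $G$ outside $G_{K_i}$ has order $2$ on $R_i$. An element of $G_{K_1}\cap G_{K_2}$, restricted to $R_1\cap R_2$, is both centralized and inverted by $g_0$. So $\Gal(R_1\cap R_2/\Q)$ is killed by $2$, and is abelian.

In the same way, $g_0$ both centralizes and inverts the abelian group $\Gamma/N(D_1)N(D_2)$, so this group is killed by $2$. Let $\varepsilon$ be a nontrivial character of it. For each $i$, we may view $\varepsilon$ as a quadratic character of $\Cl(D_i)^2$ and extend it to $\Cl(D_i)$. The extension has order $4$, so its square is given by some $a_i\in A(D_i)$. By Lemma \ref{comm},
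\[ \Q(\sqrt{d_1},\sqrt{a_1})=\Q(\sqrt{d_2},\sqrt{a_2}). \]
This field must be $K_1K_2$, whose only real quadratic subfield is $\Q(\sqrt a)$. Hence $a_1=a_2=a$. This proves (ii), and it shows that there is at most one $\varepsilon$. In the situation of (iii), Lemma \ref{comm} gives $\psi_1|_\Gamma=\psi_2|_\Gamma$, and this character is such an $\varepsilon$.
\end{proof}

\begin{prop}\label{onefield}
Fix $d$.
\begin{enumerate}
\item If $f=\gcd(f_1,f_2)$, then $N(df_1^2)N(df_2^2)=N(df^2)$.
\item For each $a$, the set of $f$ with $a\in A(df^2)$ is either empty or the set of all multiples of one integer $f_0(d,a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ and $F$ be the greatest common divisor and least common multiple of $f_1,f_2$. Suppose that $\psi_i\in X(df_i^2)$ satisfy $\psi_1^2=\psi_2^2$. Then $\psi_1\psi_2^{-1}$ is a genus character of discriminant $dF^2$. By \eqref{genus}, the genus field of $dF^2$ is $P_1P_2$. So $\psi_1\psi_2^{-1}=\xi_1\xi_2$ with $\xi_i\in X(df_i^2)$ and $\xi_i^2=1$. The character $\psi=\psi_1\xi_1=\psi_2\xi_2$ then lies in $X(df_1^2)\cap X(df_2^2)=X(df^2)$, and $\psi^2=\psi_i^2$.

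This shows that the set in (ii) is closed under greatest common divisors. It is clearly closed under taking multiples, so (ii) holds.

Two elements of $X(dF^2)$ agree on $\Gamma$ if and only if they have the same square. So the first paragraph also shows that a character of $\Gamma$ trivial on both groups $N(df_i^2)$ is trivial on $N(df^2)$. Since $N(df^2)$ contains both groups, (i) follows.
\end{proof}

\section{Characterizing Kaplansky pairs}

We can now state a criterion in terms of class groups.

\begin{defn}
A form $Q$ is \emph{$a$-admissible} if $a\in A(D)$, $\chi_a(\sigma)=1$ and $\rho(Q)=1/2$.
\end{defn}

Let $Q$ be $a$-admissible, and let $\psi\in X(D)$ satisfy $\psi^2=\chi_a|_{G_K}$. The kernel of $\psi$ on $\Cl(D)^2$ contains $\{1,\sigma^2\}$. Both sets have $c(D)/2$ elements, so they are equal, and in particular $\sigma^4=1$. Thus for $\gamma\in S(Q)$ and $h\in G_P$,
\begin{equation}\label{test}
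\gamma h\in S(Q)\iff\psi(h)=1.
\end{equation}
It also follows that, when $a\in A(D)$, the $a$-admissible forms of discriminant $D$ are:
\begin{itemize}
\item the ambiguous forms, if $c(D)=2$;
\item the forms with $\sigma$ of order $4$ and $\chi_a(\sigma)=1$, if $c(D)=4$.
\end{itemize}
For other values of $c(D)$ there are none.

\begin{thm}\label{criterion}
Suppose $d_1\ne d_2$, and let $a$ be the squarefree part of $d_1d_2$. Then $Q_1,Q_2$ is a Kaplansky pair if and only if both of the following hold:
\begin{enumerate}
\item $Q_1$ and $Q_2$ are $a$-admissible;
\item $\sigma_1$ and $\sigma_2$ agree on $P_1\cap P_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q_1,Q_2$ be a Kaplansky pair. Take $\gamma$ as in Lemma \ref{link}, and put $T=T(Q_i,\gamma)$. Since $\gamma|_{P_i}=\sigma_i|_{P_i}$, condition (ii) holds. The set $T$ contains $1$, is a union of cosets of $N(D_1)N(D_2)$, and has measure $\rho(Q_i)<1$. By Proposition \ref{twofields}, we have $a\in A(D_1)\cap A(D_2)$, and $T$ is the kernel of $\psi_i|_\Gamma$. Hence $\rho(Q_i)=1/2$. By \eqref{Tdef} we also have $\chi_a(\sigma_i)=\psi_i(\sigma_i^2)=1$. This proves (i).

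Conversely, assume (i) and (ii). By Proposition \ref{twofields}(i), some $\gamma\in G$ restricts to $\sigma_i$ on $R_i$ for $i=1,2$. By \eqref{test}, $T(Q_i,\gamma)$ is the kernel of $\psi_i|_\Gamma$, and the two kernels coincide by Proposition \ref{twofields}(iii). So the forms are linked. Neither is alone in its genus, since $\rho(Q_i)=1/2$.
\end{proof}

\begin{rmk}
If $d_1\ne d_2$ and both forms are alone in their genus, then $T(Q_i,\gamma)=\Gamma$ for all $\gamma\in S(Q_i)$. Such forms are therefore linked if and only if (ii) holds.
\end{rmk}

\section{Determining the fields}

In this section we show that condition (i) of Theorem \ref{criterion} leaves only nine pairs of fields. The last step uses the familiar fact that $|d|$ is small if a small power of a small split prime is principal, as in \cite{Weinberger}.

\begin{prop}\label{fields}
Suppose $d_1\ne d_2$, and let $a$ be the squarefree part of $d_1d_2$. If $a\in A(D_i)$ and $c(D_i)\in\{2,4\}$ for $i=1,2$, then up to order $(d_1,d_2)$ is one of
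\begin{gather*}
(-3,-39),\ (-4,-8),\ (-4,-20),\ (-4,-40),\ (-4,-68),\\
(-7,-56),\ (-11,-55),\ (-19,-95),\ (-24,-15).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma \ref{local}(iii), applied to $D_2$ and to $D_1$, both $d_1$ and $d_2$ are norms from $\Q(\sqrt a)$. Equivalently, $a$ is a norm from $K_1$ and from $K_2$. For the Hilbert symbols at any prime $\ell$ we get $(a,d_i)_\ell=1$, and hence
\[ (a,-1)_\ell=(a,a)_\ell=(a,d_1d_2)_\ell=1. \]
We record three consequences.
\begin{enumerate}
\item[(a)] Every odd prime factor of $a$ is congruent to $1$ modulo $4$. No prime factor of $a$ is inert in $K_i$.
\item[(b)] If an odd prime $\ell$ divides $d_i$ but not $a$, then $(a/\ell)=1$.
\item[(c)] The field $K_i$ has an integral ideal $\fa$ of norm $a$, and its class lies in $\Cl(d_i)^2$.
\end{enumerate}
For (c), the ideal exists by (a). If $\alpha\in K_i$ has norm $a$, then $\alpha^{-1}\fa$ has norm $1$, so it equals $\fb/\overline{\fb}$ for some ideal $\fb$. Thus $[\fa]=[\fb]^2$.

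We now apply Lemma \ref{cformula}. By Lemma \ref{local}(i), a prime that divides $a$ but not $d_i$ divides $f_i$, and by (a) it splits in $K_i$. If $a$ is even and $8\nmid d_i$, then $256\mid D_i$ by Lemma \ref{local}(ii). The factor at $2$ in the formula for $c(D_i)$ then satisfies
\begin{equation}\label{attwo}
e(2^k)\ge2\ \text{ if $d_i$ is odd},\qquad e(2^k)\ge4\ \text{ if $d_i\equiv4\pmod8$}.
\end{equation}

\emph{Case 1: $d_1=-3$.} The product of the factors $e(\ell^k)$ is $6$ or $12$, and each of them is divisible by $3$. So $f_1$ is a power of a prime $\ell$. Since $3\nmid a$, we have $a=\ell$, and (a) and (b) give $\ell\equiv1\pmod{12}$. As $(\ell-1)/2$ divides $12$, we find $a=13$ and $d_2=-39$.

\emph{Case 2: $d_1=-4$.} The product of the factors $e(\ell^k)$ divides $8$. An odd prime $\ell\mid a$ contributes a multiple of $(\ell-1)/2$. So $\ell=5$, which contributes $2$, or $\ell=17$, which contributes $8$. If $a$ is even, the prime $2$ contributes at least $4$. Hence $a\in\{2,5,10,17\}$, and $d_2\in\{-8,-20,-40,-68\}$.

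We may now assume $|d_1|,|d_2|>4$, so that $u=1$ for both fields. An odd prime $\ell\mid a$ divides only one of $d_1,d_2$. It therefore contributes a multiple of $(\ell-1)/2$ to one of the $c(D_i)$, and this forces $\ell=5$. Thus $a\in\{2,5,10\}$.

\emph{Case 3: $a=2$.} Exactly one of $d_1,d_2$ is divisible by $8$; say $8\nmid d_1$. If $d_1$ is even, then \eqref{attwo} gives $c(d_1)=1$. By (c), the ideal of norm $2$ is then principal, which is impossible for $d_1\equiv4\pmod8$ and $|d_1|>4$.

So $d_1$ is odd, $2$ splits in $K_1$, and $c(d_1)\le2$ by \eqref{attwo}. By (c), the ideal $\fa^2$ is principal, and it is not $(2)$. Hence $x^2+|d_1|y^2=16$ has a solution with $y\ne0$, so $d_1\in\{-7,-15\}$. Condition (b) excludes $-15$. This leaves $(-7,-56)$.

\emph{Case 4: $a\in\{5,10\}$.} Say $5\nmid d_1$. Then $5\mid f_1$ and $5$ splits in $K_1$, so $c(d_1)\le2$. By (c), the ideal $\fa^2$ is principal. Let $\fp$ be the prime factor of $\fa$ above $5$. We claim that $\fp^2$ is principal. This is clear if $a=5$. If $a=10$, write $\fa=\fp\fq$. If $2$ ramifies in $K_1$, then $\fa^2=2\fp^2$. If $2$ splits, then \eqref{attwo} forces $c(d_1)=1$, so the square of every ideal is principal. This proves the claim.

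Since $\fp^2\ne(5)$ and $5\nmid d_1$, we obtain a solution of $x^2+|d_1|y^2=100$ with $5\nmid x$. Therefore
\[ |d_1|y^2\in\{99,96,91,84,64,51,36,19\}, \]
and $d_1\in\{-11,-19,-24,-51,-84,-91\}$. Both $5$ and $10$ are nonresidues modulo $7$ and modulo $17$, so (b) excludes the last three values. It also forces $a=5$ when $d_1\in\{-11,-19\}$, and $a=10$ when $d_1=-24$. This gives $(-11,-55)$, $(-19,-95)$ and $(-24,-15)$.
\end{proof}

\section{Listing the pairs}

It remains to find the conductors and the forms.

\begin{lem}\label{conductors}
For each pair of fields in Proposition \ref{fields} and each $d\in\{d_1,d_2\}$, the integer $f_0=f_0(d,a)$ exists and has the value given in Table \textup{1}. The table also lists all $f$ with $a\in A(df^2)$ and $c(df^2)\in\{2,4\}$.
\end{lem}

\begin{proof}
We have $c(-95)=4$ and $c(d)=2$ for $d=-39,-55,-56,-68$. For the other $d$ in the table, $c(d)=1$. Lemma \ref{cformula} then gives $c(df^2)$ for every $f$.

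Let $f_0$ be the tabulated value and $D=df_0^2$. We first check that $a\in A(D)$. In each case $\sqrt a\in P$ by \eqref{genus}. For
\[ |D|=39,\ 55,\ 56,\ 68,\ 80,\ 95,\ 128,\ 256,\ 275,\ 400,\ 475,\ 507,\ 1156 \]
there are two genera and $c(D)\in\{2,4\}$. So $\Cl(D)$ is cyclic of order $4$ or $8$, and its quadratic character is a square. For the other five discriminants we list the nonprincipal ambiguous forms, each followed by a prime that it represents.
\[ \begin{array}{r|r|l}
|D|&a&\\ \hline
1792&2&\qf{7,0,64}\ 71,\quad \qf{4,4,113}\ 113,\quad \qf{23,18,23}\ 23\\
600&10&\qf{2,0,75}\ 83,\quad \qf{3,0,50}\ 53,\quad \qf{6,0,25}\ 31\\
640&10&\qf{5,0,32}\ 37,\quad \qf{4,4,41}\ 41,\quad \qf{13,6,13}\ 13\\
6400&10&\qf{25,0,64}\ 89,\quad \qf{4,4,401}\ 401,\quad \qf{41,18,41}\ 41\\
3840&10&\qf{3,0,320}\ 347,\quad \qf{5,0,192}\ 197,\quad \qf{15,0,64}\ 79,\\
&&\qf{4,4,241}\ 241,\quad \qf{12,12,83}\ 83,\quad \qf{20,20,53}\ 53,\\
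&&\qf{31,2,31}\ 31
\end{array} \]
The character $\chi_2$ is $1$ on $\pm1\bmod 8$, and $\chi_{10}$ is $1$ on $\pm1,\pm3,\pm9,\pm13\bmod40$. So Lemma \ref{local} gives $a\in A(D)$.

If $f$ is a proper divisor of $f_0$, then either $c(df^2)=1$, or $df^2$ violates (i) or (ii) of Lemma \ref{local}. In both cases $a\notin A(df^2)$. By Proposition \ref{onefield}(ii), we conclude that $f_0=f_0(d,a)$.

Finally, $c(df_0^2)\ge2$, so passing from $f_0$ to a multiple $f$ may at most double $c$. By Lemma \ref{cformula}, this allows only a higher power of $2$, a new factor $3$ with $3\nmid d$, or a new factor $5$ with $\chi_d(5)=1$. The factor $3$ multiplies $c$ by $1$ or $2$ according as $\chi_d(3)=1$ or $-1$. The factor $5$ multiplies it by $2$. Together with the values of $e(2^k)$, this gives the last two columns.
\end{proof}

\begin{thm}\label{main}
The Kaplansky pairs are the pairs of $a$-admissible forms $Q_1,Q_2$ whose discriminants come from the two lines of one block of Table \textup{1} and for which $\sigma_1,\sigma_2$ agree on $P_1\cap P_2$. In particular $|D_i|\le62400$.

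Each Kaplansky pair lies over a unique minimal pair $Q_1^0,Q_2^0$. A prime belonging to the genus of $Q_i$ is represented by $Q_i$ if and only if it is represented by $Q_i^0$. The minimal pairs are the $48$ pairs in Table \textup{2}.
\end{thm}

\begin{proof}
The first statement combines Theorem \ref{criterion}, Proposition \ref{fields} and Lemma \ref{conductors}. The largest value of $|d|f^2$ in Table 1 is $39\cdot40^2=62400$.

Let $Q_1,Q_2$ be a Kaplansky pair, and let $\gamma\in S(Q_1)\cap S(Q_2)$. Put $D_i^0=d_if_0(d_i,a)^2$, and let $Q_i^0$ be the form of discriminant $D_i^0$ over which $Q_i$ lies. Choose the square root $\psi_i$ of $\chi_a|_{G_{K_i}}$ in $X(D_i^0)$. Then $T(Q_i,\gamma)$ is the kernel of $\psi_i|_\Gamma$, which contains $N(D_i^0)$. By \eqref{Tover}, we get $T(Q_i^0,\gamma)=T(Q_i,\gamma)$. So $Q_1^0,Q_2^0$ is a Kaplansky pair. The statement about primes follows from \eqref{test}, applied to $Q_i$ and $Q_i^0$ with the same $\gamma$ and $\psi_i$. The conductors of any Kaplansky pair are multiples of the $f_0(d_i,a)$. Hence the minimal pairs are exactly those of discriminants $D_1^0,D_2^0$.

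We now list them. If $c(D_i^0)=2$, the admissible forms are the ambiguous ones. The three remaining discriminants are $-95$, $-1156$ and $-6400$. The first two have cyclic class group of order $8$. Their only admissible form is the nonambiguous form in the principal genus, namely $\qf{4,1,6}$ and $\qf{13,12,25}$, respectively. The set $A(-6400)$ contains $2$ and $5$, so $\Cl(-6400)\cong(\Z/4\Z)^2$. Its $10$-admissible forms make up the genus with $\chi_2=\chi_5=-1$. They are $\qf{13,10,125}$ and $\qf{37,36,52}$.

For admissible forms, both $\sigma_i$ are trivial on $K_1K_2$. If $a\ne10$, then \eqref{genus} gives $P_1\cap P_2=K_1K_2$ for the minimal discriminants, so there is no further condition. If $a=10$, then $P_1\cap P_2=K_1K_2(\sqrt2)$, and the condition is $\chi_2(\sigma_1)=\chi_2(\sigma_2)$. These values can be read from the primes listed in the proof of Lemma \ref{conductors}. The result is Table 2.
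\end{proof}

Next we show that every pair also satisfies the second half of Kaplansky's theorem, and we make the progressions explicit. For $a=2,5,10,13,17$, fix a Dirichlet character $\lambda_a$ of conductor $16,5,80,13,17$, respectively, with $\lambda_a^2=\chi_a$.

\begin{prop}\label{law}
Let $Q_1,Q_2$ be a Kaplansky pair. There is a sign $\omega$ with the following property. A prime $p$ belonging to the genera of both forms is represented by both or neither if $\lambda_a(p)=\omega$, and by exactly one if $\lambda_a(p)=-\omega$. Each case holds on a nonempty union of progressions. If both forms are principal, then $\omega=1$.
\end{prop}

\begin{proof}
Take $\gamma$ and $\psi_i\in X(D_i^0)$ as in the preceding proof, with $\gamma=1$ if both forms are principal. Let $R_i^0$ be the ring class field of discriminant $D_i^0$. The character $\psi_1\psi_2$ of $G_{K_1K_2}$ is trivial on $\Gamma$, so it extends to a character $\lambda$ of $G$. This character factors through $\Gal(R_1^0R_2^0/\Q)$.

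For $g\in G$, the value $\psi_i(g^2)$ is $\chi_a(g)$ if $g\in G_{K_i}$, and $1$ otherwise. Since $\chi_a=\chi_{d_1}\chi_{d_2}$, it follows that $\lambda^2=\chi_a$. So $\lambda/\lambda_a$ has order at most $2$, and it is unramified at the primes not dividing $D_1^0D_2^0$. We can therefore write
\[ \lambda=\lambda_a\,\chi_t\prod_\ell\chi_{\ell^*}, \]
where $t\in\{\pm1,\pm2\}$ and $\ell$ runs over some odd primes dividing $D_1^0D_2^0$.

We claim that $\sqrt t\in P_1P_2$. If $D_1^0D_2^0$ is odd, then $t=1$. If $a$ is even, then $32$ divides one of the $D_i^0$, and \eqref{genus} applies. Two cases remain. In both, $K_1=\Q(\sqrt{-1})$, so it suffices to exclude $t=\pm2$. For $(-1156,-68)$, the extension $R_1^0R_2^0/K_1$ is unramified above $2$, whereas $K_1(\sqrt2)/K_1$ is ramified there. For $(-400,-80)$, the prime $101=1+100=81+20$ splits completely in $R_1^0R_2^0$. As $101\equiv1\pmod5$, this gives $\chi_t(101)=1$, whereas $\chi_{\pm2}(101)=-1$. This proves the claim. Consequently $\psi_1\psi_2=\lambda_a$ on $G_{P_1P_2}$.

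A Frobenius element of a prime $p$ belonging to both genera has the form $\gamma h$ with $h\in G_{P_1P_2}$. By \eqref{test}, the prime is represented by both forms or by neither if and only if $\psi_1(h)\psi_2(h)=1$. This says that $\lambda_a(p)=\lambda_a(\gamma)$. We put $\omega=\lambda_a(\gamma)$, which is $\pm1$ because $\chi_a(\gamma)=1$. Finally, if $\chi_a(g)=-1$, then $h=g^2$ lies in $G_{P_1P_2}$ and has $\lambda_a(h)=-1$. So both cases occur.
\end{proof}

For principal forms, either half of Kaplansky's theorem already singles out the same pairs.

\begin{cor}\label{brink}
Let $Q_1,Q_2$ be principal forms, neither of them alone in its genus. The following are equivalent:
\begin{enumerate}
\item $Q_1,Q_2$ is a Kaplansky pair;
\item in some progression, all but finitely many primes are represented by exactly one of $Q_1,Q_2$;
\item $D_1,D_2$ come from the two lines of one block of Table \textup{1}, and $c(D_1)=c(D_2)=2$.
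\end{enumerate}
There are exactly $28$ such pairs. Each lies over the pair of Kaplansky or one of the five pairs of Brink.
\end{cor}

\begin{proof}
Since $\sigma_i=1$, Theorem \ref{main} shows that (i) and (iii) are equivalent. Proposition \ref{law} shows that (i) implies (ii).

Assume (ii). By the Chebotarev density theorem, some coset $g\Gamma$ is the disjoint union of the two sets $S(Q_i)\cap g\Gamma$. Each of these is either empty or a single coset of $N(D_i)$, and $N(D_i)$ has index $c(D_i)\ge2$ in $\Gamma$. So both are nonempty, both indices are $2$, and $N(D_1)=N(D_2)$. Lemma \ref{link} with $\gamma=1$ shows that the forms are linked.

Suppose that $d_1=d_2=d$. Let $Q$ be the principal form of discriminant $df^2$, where $f=\gcd(f_1,f_2)$. By Proposition \ref{onefield}(i), we have $N(df^2)=N(D_i)$. But the single coset $S(Q)\cap g\Gamma$ of this group contains both sets $S(Q_i)\cap g\Gamma$, which is impossible. Hence $d_1\ne d_2$, and (i) holds.

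The nine blocks of Table 1 contribute $2,4,8,8,0,0,2,4,0$ pairs, for a total of $28$. The principal forms of conductor $f_0$ in the six blocks that contribute are those of Kaplansky and Brink.
\end{proof}

\begin{exm}\label{new}
We write out one theorem for each of the other three blocks. The sign $\omega$ is determined by any one prime represented by both forms.

The forms $x^2+xy+119y^2$ and $4x^2+xy+6y^2$ represent $139$, at $(4,1)$ and $(-5,3)$ respectively. So a prime with $(p/19)=1$ is represented by both or neither if $p\equiv4\pmod5$, and by exactly one if $p\equiv1\pmod5$.

The forms $5x^2+32y^2$ and $13x^2+10xy+125y^2$ represent $157$, at $(5,1)$ and $(2,-1)$. So a prime is represented by both or neither if $p\equiv53,77\pmod{80}$, and by exactly one if $p\equiv13,37\pmod{80}$.

The forms $x^2+17y^2$ and $13x^2+12xy+25y^2$ represent $53$, at $(6,1)$ and $(2,-1)$. So a prime $p\equiv1\pmod4$ is represented by both or neither if $p\equiv\pm2,\pm8\pmod{17}$, and by exactly one if $p\equiv\pm1,\pm4\pmod{17}$.
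\end{exm}

\section{Forms belonging to one field}

We finish with the case $d_1=d_2=d$.

\begin{thm}\label{samefield}
Let $Q_1,Q_2$ have discriminants $df_1^2,df_2^2$, and let $f=\gcd(f_1,f_2)$. Then $Q_1,Q_2$ are linked if and only if they lie over a common form $Q$ of discriminant $df^2$ with $\rho(Q_1)=\rho(Q)=\rho(Q_2)$.
\end{thm}

\begin{proof}
Let $R=R_1\cap R_2$, the ring class field of discriminant $df^2$. Suppose that the forms are linked. Take $\gamma$ as in Lemma \ref{link}, and put $T=T(Q_i,\gamma)$. Both forms lie over the form $Q$ corresponding to $\gamma|_R$. By Lemma \ref{link} and Proposition \ref{onefield}(i), the set $T$ is a union of cosets of $N(df^2)$. So $T=T(Q,\gamma)$ by \eqref{Tover}. Taking measures gives $\rho(Q_i)=\rho(Q)$.

Conversely, suppose that $Q$ exists. After replacing $\sigma_2$ by its inverse if necessary, $\sigma_1$ and $\sigma_2$ agree on $R$. So there is an element $\gamma\in S(Q_1)\cap S(Q_2)$. The open and closed sets $T(Q_i,\gamma)\subset T(Q,\gamma)$ have the same measure, so they are equal. By Lemma \ref{link}, the forms are linked.
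\end{proof}

The densities in this criterion are given by Lemma \ref{cformula}. For example, $c(-56)=c(-224)=2$, so $x^2+14y^2$ is linked with $x^2+56y^2$. Likewise $x^2+32y^2$ is linked with $x^2+288y^2$. These two links account for the pairs found in \cite{Mortenson}.

\section*{Tables}

Each block of Table 1 corresponds to one pair of fields, with one line for each field. The last two columns list the multiples $f$ of $f_0=f_0(d,a)$ with the indicated number of classes per genus. In Table 2, a minimal pair consists of any form in the column $Q_1$ and any form in the column $Q_2$ of the same block. The last column counts these pairs.

\begin{table}[ht]
\[ \begin{array}{c|rr|l|l}
a&d&f_0&c(df^2)=2&c(df^2)=4\\ \hline\hline
2&-4&8&8&16,24,40\\
&-8&4&4,12&8,24\\ \hline
2&-7&16&16&32,48\\
&-56&1&1,2,3,6&4,5,10,12,15,30\\ \hline
5&-4&10&10,20&30,40,60\\
&-20&2&2,4,6,12&8,24\\ \hline
5&-11&5&5,15&\text{none}\\
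&-55&1&1,2,4,8&3,6,12,16,24\\ \hline
5&-19&5&5&15\\
&-95&1&\text{none}&1,2,3,4,6,8,12,24\\ \hline
10&-4&40&\text{none}&40\\
&-40&4&4&8,12\\ \hline
10&-24&5&5,10&20\\
&-15&16&16&32\\ \hline
13&-3&13&13&\text{none}\\
&-39&1&1,2,4,8&5,10,16,20,40\\ \hline
17&-4&17&\text{none}&17\\
&-68&1&1,3&2,4,6,12
\end{array} \]
\caption{Discriminants of Admissible Forms}
\end{table}

\begin{table}[ht]
\[ \begin{array}{rr|l|l|c}
|D_1|&|D_2|&Q_1&Q_2&\#\\ \hline\hline
256&128&\qf{1,0,64},\qf{4,4,17}&\qf{1,0,32},\qf{4,4,9}&4\\ \hline
1792&56&\qf{1,0,448},\qf{4,4,113},&\qf{1,0,14},\qf{2,0,7}&8\\
&&\qf{7,0,64},\qf{23,18,23}&&\\ \hline
400&80&\qf{1,0,100},\qf{4,0,25}&\qf{1,0,20},\qf{4,0,5}&4\\ \hline
275&55&\qf{1,1,69},\qf{9,7,9}&\qf{1,1,14},\qf{4,3,4}&4\\ \hline
475&95&\qf{1,1,119},\qf{11,3,11}&\qf{4,1,6}&2\\ \hline
6400&640&\qf{13,10,125},\qf{37,36,52}&\qf{5,0,32},\qf{13,6,13}&4\\ \hline
600&3840&\qf{1,0,150},\qf{6,0,25}&\qf{1,0,960},\qf{4,4,241},&8\\
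&&&\qf{15,0,64},\qf{31,2,31}&\\ \hline
600&3840&\qf{2,0,75},\qf{3,0,50}&\qf{3,0,320},\qf{5,0,192},&8\\
&&&\qf{12,12,83},\qf{20,20,53}&\\ \hline
507&39&\qf{1,1,127},\qf{3,3,43}&\qf{1,1,10},\qf{3,3,4}&4\\ \hline
1156&68&\qf{13,12,25}&\qf{1,0,17},\qf{2,2,9}&2
\end{array} \]
\caption{The $48$ Minimal Kaplansky Pairs}
\end{table}

\clearpage

\end{document}
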